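\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\bar Q_N^{\beta}}
\newcommand{\as}{a^{\star}}
\newcommand{\LimitN}{\overset{N\to\infty}{\longrightarrow}}

\title{A Short Proof of the Tail Asymptotics for the Delay\\ in a Brownian Fork-Join Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the longest of $N$ Brownian queues that share an arrival process. Schol, Vlasiou, and Zwart determined the probability that it exceeds its typical size by $a\log N$, and found three regimes, separated by a critical value $\as$. We give a short, self-contained proof of all four of their theorems. For $a\geq\as$, the problem reduces to the position of a driftless Brownian motion at an independent time, which explains the prefactors $1$ and $1/2$. For $0<a<\as$, we bound the probability of reaching a level by the expected time spent above it, so that the service processes need to be estimated only at fixed times. The same arguments describe the transition around $\as$ and give an explicit upper bound for every $N\geq2$.
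\end{abstract}
Keywords: Brownian queues; fork-join queues; sojourn times; tail asymptotics

\section{Introduction}
In a fork-join queue, each job is split over $N$ parallel servers and is finished only when all of its parts are. The delay is thus governed by the longest of $N$ queues, which are dependent because they are fed by one arrival stream. In the Brownian model, the longest queue in steady state is
\[
\Q=\max_{i\leq N}\sup_{t>0}\big(W_i(t)+W_A(t)-\beta t\big).
\]
Here $\beta>0$, and $W_A,W_1,\ldots,W_N$ are independent driftless Brownian motions. The arrival term $W_A$ has standard deviation $\sigma_A>0$, and each service term $W_i$ has standard deviation $\sigma>0$.

Meijer et al.\ \cite{Meijer} proved that $\Q$ has Gaussian fluctuations of order $\sqrt{\log N}$ around $\frac{\sigma^2}{2\beta}\log N$. Schol, Vlasiou, and Zwart \cite{SVZ} went on to study the probability that $\Q$ exceeds $(\frac{\sigma^2}{2\beta}+a)\log N$, with $a>0$. They obtained its logarithmic asymptotics for all $a$, its exact asymptotics for $a>\as$ and $a=\as$, and its order of magnitude for $0<a<\as$, where $\as$ is an explicit constant. Their proof, the only one we know of, takes these four results one at a time. It expands hitting time densities, analyzes three types of normal-exponential convolutions, and passes limits through multiple integrals. It also invokes the Gumbel limit theorem and the two-dimensional tail asymptotics of D\k{e}bicki, Ji, and Rolski \cite{DJR}.

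In this paper, we prove the same four theorems without these tools. We use three classical formulas for a single Brownian motion with drift, the strong Markov property, and the usual estimate of the normal tail. Two observations account for the savings. For $a\geq\as$, we inspect a service process at the moment its own queue reaches the target level, where it is a constant plus an independent driftless Brownian motion. For $a<\as$, we compare the tail probability with an expected sojourn time, which is bounded by one integral of exponential functions.

Several ingredients come from earlier work. We take from \cite{SVZ} the division of the drift between arrivals and services, the $\log\log N$ shift of the levels, and the stopping time in Lemma~\ref{lem:lower}. The auxiliary level in Lemma~\ref{lem:sandwich}, with an offset that is eventually sent to infinity, is adapted from their Lemmas 8 and 9 (numbers refer to the arXiv version). The study of suprema through sojourn times goes back to Berman \cite{Berman}, and bounding a hitting probability by an expected occupation time is a standard device for Markov processes. A related use of the strong Markov property for multivariate Brownian ruin appears in \cite[Theorem 1.1]{DHK}. For large fork-join queues outside the Brownian setting, we refer to \cite{SVZheavy,SVZgeneral}.

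Section~\ref{sec:main} states the theorems and explains the phase transition. Section~\ref{sec:lemmas} contains two elementary lemmas. We treat the case $a\geq\as$ in Section~\ref{sec:super} and the case $0<a<\as$ in Section~\ref{sec:sub}.

\section{Main results}\label{sec:main}
Following \cite{SVZ}, we write
\[
f_N(a)=\Big(\frac{\sigma^2}{2\beta}+a\Big)\log N,\qquad
\lambda(a)=1-\frac{\sigma}{\sqrt{2a\beta+\sigma^2}},\qquad
\as=\frac{\sigma_A^4}{2\beta\sigma^2}+\frac{\sigma_A^2}{\beta},
\]
and
\[
\gamma(a)=\begin{cases}
\big(\sqrt{2a\beta+\sigma^2}-\sigma\big)^2/\sigma_A^2&\text{if }0<a<\as,\\[2pt]
(2a\beta-\sigma_A^2)/(\sigma^2+\sigma_A^2)&\text{if }a\geq\as.
\end{cases}
\]
We also put $\alpha(a)=\frac{\lambda(a)}{1-\lambda(a)}\frac{\sigma^2}{\sigma_A^2}$. The following are Theorems 1--4 of \cite{SVZ}.

\begin{theorem}\label{thm:log}
For every $a>0$,
\[
\frac{\log\Prob(\Q>f_N(a))}{\log N}\LimitN-\gamma(a).
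\]
\end{theorem}

\begin{theorem}\label{thm:super}
For $a>\as$,
\[
N^{\gamma(a)}\,\Prob(\Q>f_N(a))\LimitN1.
\]
\end{theorem}

\begin{theorem}\label{thm:critical}
For $a=\as$,
\[
N^{\gamma(\as)}\,\Prob(\Q>f_N(\as))\LimitN\frac12.
\]
\end{theorem}

\begin{theorem}\label{thm:sub}
For $0<a<\as$, the sequence
\[
N^{\gamma(a)}(\log N)^{\alpha(a)/2}\,\Prob(\Q>f_N(a))
\]
has a positive limit inferior and a finite limit superior as $N\to\infty$.
\end{theorem}

Theorem~\ref{thm:log} follows from the other three by taking logarithms. We prove those directly, without using Theorem~\ref{thm:log}.

To see where the regimes come from, choose $\lambda\in(0,1)$ and split the process that drives queue $i$ as
\[
X_i(t)=W_i(t)+W_A(t)-\beta t=Y(t)+Z_i(t),\qquad
Y(t)=W_A(t)-\lambda\beta t,\qquad Z_i(t)=W_i(t)-(1-\lambda)\beta t.
\]
The processes $Y,Z_1,\ldots,Z_N$ are independent. The suprema of $X_i$, $Y$, and $Z_i$ are exponentially distributed, with respective rates
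\[
\mu=\frac{2\beta}{\sigma^2+\sigma_A^2},\qquad \theta_A=\frac{2\lambda\beta}{\sigma_A^2},\qquad \theta=\frac{2(1-\lambda)\beta}{\sigma^2}.
\]
For $\lambda=\lambda(a)$, substituting $2\beta f_N(a)=(2a\beta+\sigma^2)\log N$ gives
\begin{equation}\label{eq:identities}
\theta(1-\lambda)f_N(a)=\log N,\qquad
\theta_A\lambda f_N(a)=\frac{(\sqrt{2a\beta+\sigma^2}-\sigma)^2}{\sigma_A^2}\log N,\qquad
\frac{\theta_A}{\theta}=\alpha(a).
\end{equation}
Since $2\as\beta+\sigma^2=(\sigma^2+\sigma_A^2)^2/\sigma^2$, we have $\lambda(\as)=\sigma_A^2/(\sigma^2+\sigma_A^2)$. For this value of $\lambda$, the three rates coincide. In particular, $\alpha(\as)=1$, and $0<\alpha(a)<1$ for $0<a<\as$, because $\alpha$ is strictly increasing.

\paragraph{Case $a\geq\as$.}
We take $\lambda=\lambda(\as)$ throughout this range. The union bound equals $Ne^{-\mu f_N(a)}=N^{-\gamma(a)}$, and the largest supremum of the $Z_i$ is typically near $(\log N)/\mu$. Suppose that $X_i$ reaches $f_N(a)$. If $Z_i$ is well above $(\log N)/\mu$ at that moment, then it singles out server $i$, and the union bound counts the event only once. If $Z_i$ is well below, then $Y$ is so large that the event is negligible. The first alternative has conditional probability tending to $1$ for $a>\as$, and to $1/2$ for $a=\as$.

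\paragraph{Case $0<a<\as$.}
We now take $\lambda=\lambda(a)$, so that $\theta_A<\theta$. It is then cheaper to raise $Y$ than to raise $\max_iZ_i$ above its typical height. At a fixed time, that height is at most about $(\log N-\frac12\log\log N)/\theta$, where the second term comes from the factor $1/z$ in the normal tail. The process $Y$ has to supply the remainder of $f_N(a)$, and does so with probability $N^{-\gamma(a)}(\log N)^{-\alpha(a)/2}$.

\section{Useful lemmas}\label{sec:lemmas}
The first lemma collects the classical formulas that we need.

\begin{lemma}[Brownian motion with drift]\label{lem:bm}
Let $D(t)=B(t)-ct$, where $B$ is a Brownian motion with standard deviation $v>0$ and $c>0$. Put $\kappa=2c/v^2$, and let $\rho$ be the first time that $D$ hits a level $y>0$.
\begin{enumerate}
\item[(i)] $\Prob(\sup_{t>0}D(t)>y)=\Prob(\rho<\infty)=e^{-\kappa y}$.
\item[(ii)] Given $\rho<\infty$, the time $\rho$ has mean $y/c$ and variance $v^2y/c^3$.
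\item[(iii)] For every measurable $h\geq0$,
\[
\int_0^\infty\E\,h(D(t))\,dt=\frac1c\int_{-\infty}^{\infty}h(x)e^{-\kappa\max(x,0)}\,dx.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $s>0$, let $\eta=(c+\sqrt{c^2+2v^2s})/v^2$. The martingale $e^{\eta D(t)-st}$ is bounded up to time $\rho$ and tends to $0$ on $\{\rho=\infty\}$. Optional stopping gives $\E[e^{-s\rho};\rho<\infty]=e^{-\eta y}$. Letting $s\downarrow0$ and using continuity in $y$ yields (i). The first two derivatives of $-\eta y$ at $s=0$ yield (ii). For (iii), integrate the density of $D(t)$ over $t$, using $\int_0^\infty t^{-1/2}e^{-p/t-qt}dt=\sqrt{\pi/q}\,e^{-2\sqrt{pq}}$ with $p=x^2/(2v^2)$ and $q=c^2/(2v^2)$. The result is $c^{-1}e^{-c(x+|x|)/v^2}$.
\end{proof}

The second lemma concerns $\bar Z(t)=\max_{i\leq N}Z_i(t)$ at a deterministic time $t$. For $\lambda=\lambda(a)$ and $N\geq2$, define
\begin{equation}\label{eq:levels}
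T_N=\frac{f_N(a)}{\beta},\qquad r_N=\frac{\log\log N}{2\theta},\qquad b_N=(1-\lambda)f_N(a)-r_N.
\end{equation}
By \eqref{eq:identities}, we have $Ne^{-\theta b_N}=\sqrt{\log N}$ and $2\theta b_N=2\log N-\log\log N\geq\log N$. We write $\Phi$ for the standard normal distribution function and $\Psi=1-\Phi$. Recall that $\Psi(z)\leq e^{-z^2/2}/(z\sqrt{2\pi})$ for $z>0$, and that the two sides are asymptotically equivalent as $z\to\infty$.

\begin{lemma}[The maximum at a fixed time]\label{lem:max}
Let $a>0$ and $\lambda=\lambda(a)$.
\begin{enumerate}
\item[(i)] For all $N\geq2$, $t>0$, and $x\in\mathbb{R}$, we have $\Prob(\bar Z(t)>b_N+x)\leq\min(1,e^{-\theta x})$.
\item[(ii)] For every $K>0$ there is a $\delta>0$ such that, for all large $N$, we have $\Prob(\bar Z(t)>b_N)\geq\delta$ whenever $|t-T_N|\leq K\sqrt{\log N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y>0$, we have $\Prob(Z_1(t)>y)=\Psi(z)$, where $z>0$ and
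\begin{equation}\label{eq:square}
z^2=\frac{(y+(1-\lambda)\beta t)^2}{\sigma^2t}=2\theta y+\frac{(y-(1-\lambda)\beta t)^2}{\sigma^2t}.
\end{equation}
In (i) we may assume that $x\geq0$. Take $y=b_N+x$. Then $z^2\geq2\theta y\geq\log N$, and so
\[
\Prob(\bar Z(t)>y)\leq N\Psi(z)\leq \frac{Ne^{-\theta y}}{\sqrt{\log N}}=e^{-\theta x}.
\]
For (ii), take $y=b_N$. Uniformly over the given range of $t$, we have $y-(1-\lambda)\beta t=(1-\lambda)\beta(T_N-t)-r_N=O(\sqrt{\log N})$ and $t\sim T_N$. Hence, for large $N$, the last term in \eqref{eq:square} is at most a constant $C$, and
\[
N\Psi(z)\geq N\Psi\big(\sqrt{2\theta b_N+C}\,\big)\LimitN\frac{e^{-C/2}}{\sqrt{4\pi}}>0.
\]
Since $\Prob(\bar Z(t)>b_N)=1-(1-\Psi(z))^N\geq1-e^{-N\Psi(z)}$, this proves (ii).
\end{proof}

\section{Proofs of the sharper asymptotics}
For a target level $u>0$, let $\tau_i=\inf\{t>0:X_i(t)=u\}$. By Lemma~\ref{lem:bm}(i), $\Prob(\tau_i<\infty)=e^{-\mu u}$, and the events $\{\Q>u\}$ and $\{\min_i\tau_i<\infty\}$ agree up to a null set.

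\subsection{The case $a\geq\as$}\label{sec:super}
In this subsection, $\lambda=\lambda(\as)$, so that $\theta=\theta_A=\mu$. Lemma~\ref{lem:sandwich} reduces the problem to the single-server quantity
\[
q_N(u,r)=\Prob\Big(Z_1(\tau_1)>\frac{\log N+r}{\mu}\;\Big|\;\tau_1<\infty\Big),\qquad r\in\mathbb{R},
\]
and Lemma~\ref{lem:limit} evaluates its limit.

\begin{lemma}\label{lem:sandwich}
For all $N\geq1$, $u>0$, and $r>0$,
\[
(1-e^{-r})\,q_N(u,r)\leq\frac{\Prob(\Q>u)}{Ne^{-\mu u}}\leq q_N(u,-r)+e^{-r}.
\]
\end{lemma}
\begin{proof}
For a level $b$, let $E_i=\{\tau_i<\infty,\ Z_i(\tau_i)>b\}$.

For the lower bound, take $b=(\log N+r)/\mu$. The event $F_i=\{\sup_{t>0}Z_i(t)>b\}$ has probability $e^{-r}/N$ and contains $E_i$. Therefore the $N$ events $E_i\cap\bigcap_{j\neq i}F_j^c$ are disjoint. Since $E_i$ depends only on $(W_i,W_A)$ and $F_j$ only on $W_j$,
\[
\Prob(\Q>u)\geq N\,\Prob(E_1)\,(1-e^{-r}/N)^{N-1}\geq Ne^{-\mu u}\,q_N(u,r)\,(1-e^{-r}).
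\]

For the upper bound, take $b=(\log N-r)/\mu$. If $\tau_i<\infty$ and $E_i$ fails, then $Y(\tau_i)=u-Z_i(\tau_i)\geq u-b$. Thus
\[
\Prob(\Q>u)\leq N\,\Prob(E_1)+\Prob\Big(\sup_{t>0}Y(t)\geq u-b\Big)\leq Ne^{-\mu u}\,q_N(u,-r)+e^{-\mu(u-b)},
\]
where the last step is trivial if $u\leq b$. Finally, $e^{-\mu(u-b)}=Ne^{-\mu u}e^{-r}$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $u_N\to\infty$ and $(u_N-f_N(\as))/\sqrt{u_N}\to x\in(-\infty,\infty]$. Then, with $\Phi(\infty)=1$,
\begin{equation}\label{eq:crossover}
\frac{\Prob(\Q>u_N)}{Ne^{-\mu u_N}}\LimitN\Phi\bigg(\frac{\sigma\sqrt{\beta}}{\sigma_A\sqrt{\sigma^2+\sigma_A^2}}\,x\bigg).
\end{equation}
\end{lemma}
\begin{proof}
Write $Z_1=(1-\lambda)X_1+V$, where $V=\lambda W_1-(1-\lambda)W_A$ is a driftless Brownian motion with standard deviation $\nu=\sigma\sigma_A/\sqrt{\sigma^2+\sigma_A^2}$. The processes $V$ and $X_1$ are jointly Gaussian, and they are uncorrelated because $\lambda\sigma^2=(1-\lambda)\sigma_A^2$. Hence $V$ is independent of $X_1$, and therefore of $\tau_1$.

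Take $u=u_N$. On $\{\tau_1<\infty\}$, we have $Z_1(\tau_1)=(1-\lambda)u_N+V(\tau_1)$. Also, $(\log N)/\mu=(1-\lambda)f_N(\as)$ by \eqref{eq:identities}. Conditioning on $\tau_1$ gives
\[
q_N(u_N,r)=\E\bigg[\Phi\bigg(\frac{(1-\lambda)(u_N-f_N(\as))-r/\mu}{\nu\sqrt{\tau_1}}\bigg)\;\bigg|\;\tau_1<\infty\bigg].
\]
By Lemma~\ref{lem:bm}(ii) and Chebyshev's inequality, $\tau_1/u_N\to1/\beta$ in probability under the conditional law. So the argument of $\Phi$ converges in probability to $(1-\lambda)\sqrt\beta\,x/\nu$, which is the argument of $\Phi$ in \eqref{eq:crossover}. By bounded convergence, $q_N(u_N,r)$ tends to the right-hand side of \eqref{eq:crossover} for every fixed $r\in\mathbb{R}$. Now let $N\to\infty$ and then $r\to\infty$ in Lemma~\ref{lem:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:super} and \ref{thm:critical}]
Apply Lemma~\ref{lem:limit} with $u_N=f_N(a)$, for which $Ne^{-\mu u_N}=N^{-\gamma(a)}$. If $a>\as$, then $x=\infty$ and the limit is $1$. If $a=\as$, then $x=0$ and the limit is $1/2$.
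\end{proof}

\subsection{The case $0<a<\as$}\label{sec:sub}
In this subsection, $\lambda=\lambda(a)$, $\alpha=\alpha(a)\in(0,1)$, and $u=f_N(a)$. With the notation of \eqref{eq:levels}, the part of $u$ that $Y$ has to supply is $\ell_N=u-b_N=\lambda u+r_N$. By \eqref{eq:identities},
\begin{equation}\label{eq:target}
e^{-\theta_A\ell_N}=N^{-\gamma(a)}(\log N)^{-\alpha/2}.
\end{equation}
We bound $\Prob(\Q>u)$ from below and from above by constant multiples of this quantity.

\begin{lemma}\label{lem:lower}
There is a $\delta>0$ such that $\Prob(\Q>u)\geq\frac{\delta}{2}e^{-\theta_A\ell_N}$ for all large $N$.
\end{lemma}
\begin{proof}
Let $\rho$ be the first time that $Y$ hits $\ell_N$. By Lemma~\ref{lem:bm}, $\Prob(\rho<\infty)=e^{-\theta_A\ell_N}$, and given $\rho<\infty$, the time $\rho$ has mean $T_N+r_N/(\lambda\beta)$ and variance $O(\log N)$. Since $r_N=o(\sqrt{\log N})$, Chebyshev's inequality provides a constant $K$ such that, for large $N$,
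\[
\Prob\big(|\rho-T_N|\leq K\sqrt{\log N}\,\big)\geq\tfrac12e^{-\theta_A\ell_N}.
\]
The process $\bar Z$ is independent of $\rho$. By Lemma~\ref{lem:max}(ii), given any value of $\rho$ in this range, $\bar Z(\rho)>b_N$ has probability at least $\delta$. When it occurs, $\Q\geq Y(\rho)+\bar Z(\rho)>\ell_N+b_N=u$.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $N\geq2$,
\[
\Prob(\Q>u)\leq\frac{\sigma_A^2}{(\sigma^2+\sigma_A^2)\lambda^2(1-\alpha)}\,e^{-\theta_A\ell_N}.
\]
\end{lemma}
\begin{proof}
We estimate in two ways the mean of the sojourn time
\[
S=\int_0^\infty\mathbf{1}\Big\{\max_{i\leq N}X_i(t)>u\Big\}\,dt.
\]
Let $\tau=\min_i\tau_i$, and on $\{\tau<\infty\}$ let $I$ be the smallest index with $\tau_I=\tau$. By the strong Markov property of $(W_A,W_1,\ldots,W_N)$, given the past up to time $\tau<\infty$, the process $X_I(\tau+\cdot)-u$ has the law of $X_1$. By Lemma~\ref{lem:bm}(iii), its expected time above $0$ is $1/(\beta\mu)$. All of this time counts towards $S$, so
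\begin{equation}\label{eq:sojourn}
\Prob(\Q>u)\leq\beta\mu\,\E S.
\end{equation}

On the other hand, $\max_iX_i(t)>u$ means that $\bar Z(t)>b_N+\ell_N-Y(t)$. We condition on $Y(t)$ and apply Lemma~\ref{lem:max}(i). We then apply Lemma~\ref{lem:bm}(iii) to $Y$, together with $e^{-\theta_A\max(y,0)}\leq e^{-\theta_Ay}$. This gives
\begin{align*}
\E S&\leq\int_0^\infty\E\min\big(1,e^{\theta(Y(t)-\ell_N)}\big)\,dt
\leq\frac1{\lambda\beta}\int_{-\infty}^{\infty}\min\big(1,e^{\theta(y-\ell_N)}\big)\,e^{-\theta_Ay}\,dy\\
&=\frac{e^{-\theta_A\ell_N}}{\lambda\beta}\Big(\frac1{\theta-\theta_A}+\frac1{\theta_A}\Big)
=\frac{e^{-\theta_A\ell_N}}{\lambda\beta\theta_A(1-\alpha)}.
\end{align*}
The integral over $y$ converges because $\theta_A<\theta$, that is, because $a<\as$. Inserting this bound in \eqref{eq:sojourn} and using $\mu/\theta_A=\sigma_A^2/(\lambda(\sigma^2+\sigma_A^2))$ proves the lemma.
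\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Combine Lemmas~\ref{lem:lower} and \ref{lem:upper} with \eqref{eq:target}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:limit} with $x=\infty$ also gives $\Prob(\Q>u_N)\sim Ne^{-\mu u_N}$ whenever $u_N/\log N\to\infty$, which is Corollary~2 of \cite{SVZ}. For finite $x$, it shows that the prefactors in Theorems~\ref{thm:super} and \ref{thm:critical} lie on a Gaussian transition curve, in a window of width $\sqrt{\log N}$ around $f_N(\as)$. Like \cite{SVZ}, we leave open whether the sequence in Theorem~\ref{thm:sub} converges.
\end{remark}

\begin{thebibliography}{9}
\bibitem{Berman}
S.~M. Berman.
Sojourns and extremes of Gaussian processes.
\emph{The Annals of Probability}, 2(6):999--1026, 1974.

\bibitem{DHK}
K.~D\k{e}bicki, E.~Hashorva, and N.~Kriukov.
Pandemic-type failures in multivariate Brownian risk models.
arXiv:2008.07480, 2020.

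\bibitem{DJR}
K.~D\k{e}bicki, L.~Ji, and T.~Rolski.
Exact asymptotics of component-wise extrema of two-dimensional Brownian motion.
\emph{Extremes}, 23, 2020. arXiv:2003.02954.

\bibitem{Meijer}
M.~S. Meijer, D.~Schol, W.~van Jaarsveld, M.~Vlasiou, and B.~Zwart.
Optimization of inventory and capacity in large-scale assembly systems using extreme-value theory.
arXiv:2105.09189, 2021.

\bibitem{SVZheavy}
D.~Schol, M.~Vlasiou, and B.~Zwart.
Maximum waiting time in heavy-tailed fork-join queues.
arXiv:2211.02313, 2022.

\bibitem{SVZ}
D.~Schol, M.~Vlasiou, and B.~Zwart.
Tail asymptotics for the delay in a Brownian fork-join queue.
\emph{Stochastic Processes and their Applications}, 164:99--138, 2023. arXiv:2208.04796.

\bibitem{SVZgeneral}
D.~Schol, M.~Vlasiou, and B.~Zwart.
Extreme values for the waiting time in large fork-join queues.
\emph{Queueing Systems}, 109, Article 9, 2025.
\end{thebibliography}
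\end{document}
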